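\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\RD}{\mathcal{R}_1\Delta}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Benjamin--Ono at the critical regularity]{Global well-posedness and scattering at the critical regularity for the higher dimensional Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Benjamin--Ono equation, critical regularity, global well-posedness, scattering}

\begin{document}

\begin{abstract}
We study the equation $\partial_tu-\RD u+u\partial_{x_1}u=0$ on $\R^d$ with $d\ge6$. We begin with a space--time estimate for the linear equation that links two different spatial scales. With it we prove that solutions exist globally and scatter when the data are small in the scale-invariant Besov norm $\dot B^{d/2-1}_{2,1}$. For large data we obtain local well-posedness at the same regularity. Although the problem is quasilinear, no gauge transformation is used.
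\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of
\begin{equation}\label{HBO}\tag{HBO}
\begin{cases}
\partial_tu-\RD u+u\partial_{x_1}u=0,\qquad x\in\R^d,\ t\in\R,\\
u(0)=u_0,
\end{cases}
\end{equation}
where $\RD$ is the multiplier with symbol $i\omega(\xi)$ and $\omega(\xi)=\xi_1|\xi|$. This is the Benjamin--Ono equation when $d=1$ and Shrira's equation when $d=2$; see \cite{RRY} for background. The symmetry $u\mapsto\lambda u(\lambda^2t,\lambda x)$ singles out the regularity $s_c:=d/2-1$.

Hickman, Linares, Ria\~no, Rogers and Wright \cite{HLRRW} proved local well-posedness in $H^s$ for $s>d/2+1/2$ when $d\ge3$, and for $s>5/3$ when $d=2$. Schippa \cite{S} lowered the second exponent to $3/2$. Both thresholds are then $3/2$ derivatives above $s_c$. The distance from scaling was noted in \cite{HLRRW}, as was the lack of a known analogue of Tao's gauge transformation \cite{T}. For $d\ge3$ we know of no better local result in the literature, and of no global theory.

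For the Zakharov--Kuznetsov equation, whose symbol is $\xi_1|\xi|^2$, Herr and Kinoshita \cite{HK} proved small data scattering in critical spaces when $d\ge5$. That problem can be solved by iteration. Ours cannot, since the flow map of \eqref{HBO} is not $C^2$ on any $H^s$ \cite{HLRRW}. The obstruction is the action of a wave of low frequency $M$ on a wave of high frequency $N$. At the critical regularity, treating this as a perturbation loses a factor $(N/M)^{1/2}$, and a comparable loss in the Maxwell--Klein--Gordon system is removed with a gauge parametrix \cite{RT}.

We proceed differently. In the energy estimate a commutator gains $M/N$. We can therefore afford to lose $(N/M)^{1/2}$, but no more, in the space--time bound for the high frequency wave at the spatial scale $1/M$. We will show that Duhamel's formula for the \emph{free} equation loses exactly this much, even when the perturbation has frequency far below $M$.

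\subsection{Main results}
Write $x_0=t$ and $x=(x_1,x')$. For $M,b\in2^{\mathbb Z}$, tile $\R^{1+d}$ by \emph{cells} of dimensions
$$(Mb)^{-1}\times b^{-1}\times M^{-1}\times\dots\times M^{-1}.$$
Given $k\in\{0,2,\dots,d\}$, a \emph{column} consists of all the cells with a given projection onto the $(x_1,x_k)$ plane. Summing over the columns $\mathcal C$, we define
$$\|f\|_{Y^k_{M,b}}^2:=\sum_{\mathcal C}\sup_{C\in\mathcal C}\|f\|^2_{L^2(C)},\qquad
\|f\|_{Z^k_{M,b}}^2:=\sum_{\mathcal C}\Big(\sum_{C\in\mathcal C}\|f\|_{L^2(C)}\Big)^2,$$
and we omit $k$ when $k=0$. Let $\K^\pm G(t):=\int_{\mp\infty}^te^{(t-t')\RD}G(t')\,dt'$. We start with the linear estimate.

\begin{theorem}\label{linear}
Let $d\ge6$ and $b\lesssim1$, and let $p$ be a bump function adapted to $\{|\xi|\sim1,\ |\xi_1|\sim b\}$. For $M\le1$ write $Y_M=Y^k_{M,\min(b,M)}$ and $Z_M=Z^k_{M,\min(b,M)}$, where $k=0$ if $M<1$ and $k$ is arbitrary if $M=1$. Then, for $M,M'\le1$,
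\begin{align}
\|e^{t\RD}p(D)f\|_{Y_M}&\lesssim b^{-1/2}M^{-1}\|f\|_{2},\label{hom}\\
\|\K^\pm p(D)G\|_{Y_M}&\lesssim b^{-1}\max(M,M')^{-3/2}\min(M,M')^{-1/2}\|G\|_{Z_{M'}}.\label{inhom}
\end{align}
The values of $k$ on the two sides of \eqref{inhom} may differ.
\end{theorem}

Composing \eqref{hom} with its dual would suggest only the constant $b^{-1}(MM')^{-1}$. The improvement in \eqref{inhom} is what replaces the gauge transformation.

With $P_N$ the Littlewood--Paley projections, set
$$\|f\|_{\dot\B}:=\sum_{N\in2^{\mathbb Z}}N^{s_c}\|P_Nf\|_2,\qquad \B:=L^2\cap\dot\B=B^{d/2-1}_{2,1}(\R^d).$$
The norm of $\dot\B$ is scale invariant, and $H^s\subset\B$ for all $s>s_c$. Our main result is the following.

\begin{theorem}\label{global}
Let $d\ge6$. There is an $\varepsilon>0$ such that the solution of \eqref{HBO} is global whenever $u_0\in H^\infty$ and $\|u_0\|_{\dot\B}<\varepsilon$. The flow map has a unique continuous extension
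$$\{u_0\in\B:\|u_0\|_{\dot\B}<\varepsilon\}\to C_b(\R;\B).$$
The resulting solutions satisfy
$$\sup_{t\in\R}\|u(t)\|_{\dot\B}\lesssim\|u_0\|_{\dot\B},\qquad\sup_{t\in\R}\|u(t)-u'(t)\|_2\lesssim\|u_0-u_0'\|_2,$$
and they scatter: $e^{-t\RD}u(t)$ converges in $\B$ as $t\to\pm\infty$. If also $u_0\in H^s$ with $s_c<s\le d+1$, then $\sup_t\|u(t)\|_{H^s}\lesssim\|u_0\|_{H^s}$ and the convergence holds in $H^s$.
\end{theorem}

No smallness is needed on short time intervals.

\begin{theorem}\label{local}
Let $d\ge6$. Each $u_0\in\B$ has a neighbourhood $\mathcal U$ in $\B$ and a time $T>0$ such that the solutions with data in $\mathcal U\cap H^\infty$ exist on $[-T,T]$. The flow map has a unique continuous extension $\mathcal U\to C([-T,T];\B)$.
\end{theorem}

We make three remarks.
\begin{enumerate}
\item The data need not be localized or symmetric, and their $L^2$ norm can be arbitrarily large. Uniqueness is meant among limits of smooth solutions, a class which contains the solutions of \cite{HLRRW}.
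\item We do not reach the dimensions $2\le d\le5$, nor the larger space $\dot H^{s_c}$. The restriction $d\ge6$ comes from Theorem~\ref{linear}, where it is used without any room to spare. The $\ell^1$ structure is needed to sum the contributions of the low frequencies.
\item Several ingredients have predecessors. Using $x_1$ as the evolution variable goes back to the local smoothing and maximal estimates of \cite{KPV}; see also \cite{BIKT}. Estimate \eqref{inhom} is in the spirit of the non-admissible Strichartz estimates of \cite{F,V}. Bilinear estimates for nonlinear solutions have been obtained from interaction Morawetz identities \cite{PV,IT} and from Zhou's div--curl lemma (see \cite{ZZ}). Ours come from traces on Lipschitz hypersurfaces and a continuous form of Mirsky's theorem \cite{Mi}. The scattering argument uses bounded $2$-variation, as in \cite{HHK}.
\end{enumerate}

Section~\ref{sec:osc} treats the relevant oscillatory integral, and Section~\ref{sec:lin} contains the proof of Theorem~\ref{linear}. The trace norms and the bilinear estimates are in Section~\ref{sec:trace}. Theorems~\ref{global} and~\ref{local} are proved together in Section~\ref{sec:nonlin}.

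\subsection{Notation}
Throughout, $d\ge6$, $n:=d-1$ and $\LL:=\partial_t-\RD$. The symbols of $P_N$ and $Q_b$ form smooth dyadic partitions of unity, supported in $N/2\le|\xi|\le2N$ and $b/2\le|\xi_1|\le2b$ respectively. A function has \emph{frequency} $N$ if its spatial Fourier support lies in $N/8\le|\xi|\le8N$. It has \emph{level} $\lesssim b$ if $|\xi_1|\lesssim b$ on this support, and similarly for $\sim b$ and $\gtrsim b$. We write $M\ll N$ for $M\le2^{-12}N$.

The spaces $Y$ and $Z$ are in duality, and $\|f\|_Y\le\|f\|_{L^2}\le\|f\|_Z$. Translations are uniformly bounded on them, and hence so is convolution with an integrable kernel. Changing the sides of the cells by bounded factors gives equivalent norms. Lengthening the cells in the directions $x_1$ and $x_k$ decreases the $Y^k$ norm.

We also have orthogonality. Suppose that the symbols $p_j$ have uniformly integrable kernels, and that their supports, enlarged by the dual box of a cell, have bounded overlap. Then
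\begin{equation}\label{orth}
\Big\|\sum_jp_j(D)f_j\Big\|_Y^2\lesssim\sum_j\|f_j\|_Y^2,\qquad\sum_j\|p_j(D)G\|_Z^2\lesssim\|G\|_Z^2.
\end{equation}
For the first inequality, majorize each cell by a band-limited bump, apply Plancherel's theorem, and sum the tails by translation. The second is its dual.

\section{The oscillatory integral}\label{sec:osc}

Rescaling $t$ and $x_1$ by the factor $b$ replaces $\omega$ by
$$\omega_b(\xi):=\xi_1r,\qquad r:=(b^2\xi_1^2+\varrho^2)^{1/2},\qquad\varrho:=|\xi'|.$$
We allow $0\le b\lesssim1$ and work where $|\xi_1|\sim r\sim1$. Since $r\le\partial_1\omega_b\le2r$, the equation $\sigma=\omega_b(\xi)$ can be solved as $\xi_1=A(\eta)$, with $\eta=(\sigma,\xi')$. We have
\begin{equation}\label{gradA}
\nabla A=(1,-\nabla'\omega_b)/\partial_1\omega_b,
\end{equation}
so the Hessians of $A$ and $\omega_b$ have the same rank.

The Hessian of $\omega_b$ has the eigenvalue $\xi_1/r$ in the $d-2$ angular directions. Its remaining $2\times2$ block, in $(\xi_1,\varrho)$, is nonzero and has determinant
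\begin{equation}\label{det}
(2b^2\xi_1^2-\varrho^2)/r^2.
\end{equation}
In polar coordinates on a plane through the $\xi_1$ axis, $\nabla\omega=|\xi|(1+\cos^2\phi,\cos\phi\sin\phi)$. Hence, for $b>0$,
\begin{equation}\label{twotoone}
\text{on such a plane, $\nabla\omega_b$ takes each value at no more than two pairs $\pm\xi$.}
\end{equation}
By compactness, we can use a finite partition of unity to localize $\eta$ to a small ball on which one of the following holds, uniformly in $b$:
\begin{itemize}
\item[(I)] the Hessian of $A$ has rank $m:=d$, and $\nabla A$ is bi-Lipschitz;
\item[(II)] $b\sim\varrho\sim1$, and the Hessian of $A$ has rank at least $m:=d-1$.
\end{itemize}
Let $q$ be a bump function supported well inside this ball, and let $U(s):=e^{isA(D)}q(D)$ act on functions of $y=(t,x')\in\R^d$. The sizes of the frequency boxes below are understood up to a small fixed factor, so that those meeting the support of $q$ lie in the ball.

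\begin{lemma}\label{kernel}
Let $p_\theta$ be a bump function adapted to a cube $\theta$ of side $\nu\le1$, and let $I_\theta(s,y)$ be the kernel of $U(s)p_\theta(D)$. Then, for each $k\in\{0,2,\dots,d\}$,
$$\int_\R\sup_{y:\,x_k=c}|I_\theta(s,y)|\,dc\lesssim\nu^{d-1}\langle\nu^2s\rangle^{1-m/2}.$$
\end{lemma}

\begin{proof}
Let $\eta_\theta$ be the centre of $\theta$. After rescaling $\theta$ to unit size, stationary phase in $m$ of the variables gives $|I_\theta|\lesssim\nu^d\langle\nu^2s\rangle^{-m/2}$. Integration by parts shows that this bound can be multiplied by $\langle|y+s\nabla A(\eta_\theta)|/(\nu^{-1}+\nu|s|)\rangle^{-2}$. Now integrate in $c$.
\end{proof}

Next we count the frequencies whose velocities lie close to a one dimensional set.

\begin{lemma}\label{count}
Let $R\ge1$ and $\kappa:=R\nu\le1$. Let $\Theta$ be a box of dimensions $\ell\times R^{-1}\times\dots\times R^{-1}$, tiled by cubes $\theta$ of side $\nu$, where $\ell=R^{-1}$ in case (I) and $\ell=\max(\nu,R^{-2})$ in case (II). Suppose that each interval of length $\nu$ contains the first coordinates of $O(1)$ of the points $z_j\in\R^d$. Then
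$$\sum_{\theta\subset\Theta}\sum_j\big\langle(\nabla A(\eta_\theta)-z_j)/\nu\big\rangle^{-2d}\lesssim\kappa^{-3/2}.$$
\end{lemma}

\begin{proof}
The hypothesis on the $z_j$ is translation invariant. Summing over translates, it suffices to show that
$$\mathcal E:=\{\eta\in\Theta:|\nabla A(\eta)-z_j|\lesssim\nu\text{ for some }j\}$$
has measure $O(\nu^d\kappa^{-3/2})$. Only $O(\kappa^{-1})$ of the points are relevant, as $\nabla A(\Theta)$ has diameter $O(1/R)$. In case (I) each contributes $O(\nu^d)$, which is enough.

In case (II) write $\xi'=\varrho\vartheta$, so that $\nabla A=(A_\sigma,A_\varrho\vartheta)$ with $|A_\varrho|\sim1$. For fixed $(\sigma,\varrho)$ only $O(1)$ indices $j$ are possible, and so $\vartheta$ is confined to a set of measure $O(\nu^{d-2})$. Moreover $(\sigma,\varrho)$ lies in a rectangle of dimensions $\ell\times O(1/R)$, and $(A_\sigma,A_\varrho)$ lies in a fixed set of area $O(\nu^2/\kappa)$. We must show that these $(\sigma,\varrho)$ occupy an area $O(\nu^2\kappa^{-3/2})$.

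If $\ell=\nu$, the whole rectangle is small enough. Suppose that $\ell=R^{-2}=\nu^2\kappa^{-2}$. The Jacobian $J$ of $(\sigma,\varrho)\mapsto(A_\sigma,A_\varrho)$ is comparable to \eqref{det}. For fixed $\sigma$, the function $|\xi_1|$ decreases with $\varrho$, so $\partial_\varrho(2b^2\xi_1^2-\varrho^2)\le-2\varrho$. Thus the part where $|J|\le\kappa^{1/2}$ has area $O(\ell\kappa^{1/2})$. By \eqref{twotoone} and a change of variables, the rest has area $O(\nu^2\kappa^{-1}\kappa^{-1/2})$. Both bounds are as required.
\end{proof}

\section{Proof of Theorem~\ref{linear}}\label{sec:lin}

By duality we may assume that $R:=1/M\le R':=1/M'$. Put $\lambda:=R'/R$, and rescale as in Section~\ref{sec:osc}. The cells of $Y_M$ now have length $\max(R,bR^2)$ in $t$, and the constants to be proved in \eqref{hom} and \eqref{inhom} become $R$ and $R^{3/2}R'^{1/2}$.

{\bf Evolution in $x_1$.}
Tile $\R^d_y$ by cells of dimensions $L\times R\times\dots\times R$, where $L=R$ in case (I) and $L=R^2$ in case (II). Let a column consist of the cells with a given projection onto the $x_k$ axis, and define $\Y_R$ and $\Z_R$ as before. The norms $\Y_{R'}$ and $\Z_{R'}$ are defined in the same way, with length $L'$ in $t$. With $s=x_1$ we have $\|f\|_{Y_M}\lesssim\|f\|_{L^2_s\Y_R}$, and the reverse inequality holds for the dual norms. We claim that it suffices to prove
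\begin{gather}
\|U(s)f\|_{L^2_s\Y_R}\lesssim R\|f\|_2,\label{hom2}\\
\Big\|\int_{\pm(s-s')>0}U(s-s')G(s')\,ds'\Big\|_{L^2_s\Y_R}\lesssim R^2\lambda^{1/2}\|G\|_{L^2_s\Z_{R'}}.\label{inhom2}
\end{gather}
Indeed, the change of variables $\sigma=\omega_b(\xi)$ writes the free solution as a finite sum of terms $U(x_1)f'$ with $\|f'\|_2\lesssim\|f\|_2$. The multiplier of $\K^\pm p(D)$ is $-ip(\xi)(\sigma-\omega_b\mp i0)^{-1}$. Away from $\sigma=\omega_b$ it is bounded, and this part is handled by $Z\subset L^2\subset Y$. Near $\sigma=\omega_b$, the function $\omega_b-\sigma$ is a smooth positive multiple of $\xi_1-A$. This part is therefore a finite sum of multipliers $q(\eta)(\xi_1-A\pm i0)^{-1}$, each multiplied by a function in $C_c^\infty$. These are the operators of \eqref{inhom2} composed with convolutions with Schwartz functions.

{\bf The homogeneous estimate.}
Call a union of cells, one from each column, a \emph{selection}. The $\Y_R$ norm is the supremum of the $L^2$ norms on selections. By duality, an estimate on $\Z_{R'}$ need only be tested on functions supported in a selection, with the $L^2$ norm on the right-hand side. A selection meets each hyperplane $x_k=c$ in a set of measure $R^n$. Thus Lemma~\ref{kernel} and Schur's test give
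\begin{equation}\label{schur}
\|U(s)p_\theta(D)f\|_{\Y_R}\lesssim(RR')^{n/2}\nu^{d-1}\langle\nu^2s\rangle^{1-m/2}\|f\|_{\Z_{R'}}.
\end{equation}
This is integrable in $s$, because $m\ge5$. Taking $R'=R$, the $TT^*$ argument shows that
\begin{equation}\label{cap}
\|U(s)f\|_{L^2_s\Y_R}\lesssim R(R\nu)^{(d-3)/2}\|f\|_2
\end{equation}
when $\widehat f$ is supported in a cube of side $O(\nu)$. With $\nu=1/R$, this and \eqref{orth} yield \eqref{hom2}.

We turn to \eqref{inhom2}. Let $T_\tau$ be the part of the operator with $\tau<|s-s'|\le2\tau$, and write $\tau=R^2j$ with $j$ dyadic. Set $j_*=\lambda^2$ in case (I) and $j_*=\lambda^4$ in case (II).

{\bf Short and long separations.}
For the part with $|s-s'|\le RR'$, split the $s'$ axis into intervals of length $RR'$. Minkowski's inequality, \eqref{hom2} and the Cauchy--Schwarz inequality bound its norm by $(RR')^{1/2}R=R^2\lambda^{1/2}$.

For $j\ge j_*$ we use \eqref{orth} and \eqref{schur} with $\nu=1/R$, which give $\|T_\tau\|\lesssim R^2\lambda^{n/2}j^{2-m/2}$. As $n\ge5$ and $j\ge\lambda$, this is at most $R^2\lambda^{5/2}j^{-1}$ in case (I) and $R^2\lambda^{5/2}j^{-1/2}$ in case (II). In both cases the sum over $j\ge j_*$ is $O(R^2\lambda^{1/2})$.

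{\bf Intermediate separations.}
Now let $\lambda\le j<j_*$. Then $R'>1$, and so $k=0$ in $\Z_{R'}$. Put
$$\rho:=\max(R',\tau^{1/2}),\qquad\nu:=\rho/\tau,\qquad\kappa:=R\nu=\max(\lambda/j,j^{-1/2})\le1.$$
Note that $\nu\rho\ge1$, and that $\rho\le L'$ by the choice of $j_*$. We claim that
\begin{equation}\label{mid}
\|U(s)f\|_{L^2(|s|\sim\tau;\Y_R)}\lesssim R\kappa^{3/4}\|f\|_{\Z_{R'}}.
\end{equation}
Given this, the argument for short separations shows that
$$\|T_\tau\|\lesssim\tau^{1/2}R\kappa^{3/4}=R^2\max(\lambda^{3/4}j^{-1/4},j^{1/8}).$$
The sum over $\lambda\le j\le\lambda^4$ is $O(R^2\lambda^{1/2})$, as desired.

To prove \eqref{mid}, let $f$ be supported in a selection. Since $\rho\le L'$, we can write $f=\sum_Bf_B$, where the $f_B$ are supported in disjoint cubes $B$ of side $\rho$ and centre $y_B$, and each slab $|t-c|\le\rho$ meets $O(1)$ of these cubes. Take a partition of unity $p_\theta$ adapted to cubes of side $\nu$, and set
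$$u_{\theta,B}:=U(s)p_\theta(D)f_B,\qquad W_{\theta,B}:=\big\langle(y-y_B+s\nabla A(\eta_\theta))/\rho\big\rangle.$$
We first show that
\begin{equation}\label{weighted}
\sum_{\theta,B}\|W_{\theta,B}^du_{\theta,B}\|^2_{L^2(|s|\sim\tau;\Y_R)}\lesssim R^2\kappa^{d-3}\|f\|_2^2.
\end{equation}
On the Fourier side, multiplication by $(y-y_B+s\nabla A(\eta_\theta))/\rho$ amounts to applying $i\rho^{-1}\nabla_\eta$ to
$$e^{is(A(\eta)-\eta\cdot\nabla A(\eta_\theta))}\,q(\eta)p_\theta(\eta)\,\widehat{f_B(\cdot+y_B)}(\eta).$$
We have $\tau\nu/\rho=1$, $\tau/\rho^2\le1$ and $(\nu\rho)^{-1}\le1$. Repeating the operation therefore produces finitely many terms $(s/\tau)^le^{isA(D)}h_{\theta,B}$, where $\widehat{h_{\theta,B}}$ is supported in the support of $qp_\theta$ and $\sum_\theta\|h_{\theta,B}\|_2^2\lesssim\|f_B\|_2^2$. Now \eqref{weighted} follows from \eqref{cap}, with a slightly larger $q$.

Group the cubes $\theta$ into boxes $\Theta$ as in Lemma~\ref{count}. That lemma, with $z_B=(y_B-y)/s$, and the Cauchy--Schwarz inequality give the pointwise bound
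$$\Big|\sum_{\theta\subset\Theta}\sum_Bu_{\theta,B}\Big|^2\lesssim\kappa^{-3/2}\sum_{\theta\subset\Theta}\sum_B|W_{\theta,B}^du_{\theta,B}|^2.$$
The boxes $\Theta$ are at least as large as the dual box of a cell of $\Y_R$, so we can sum over them using \eqref{orth}. By \eqref{weighted}, the square of the left-hand side of \eqref{mid} is $O(R^2\kappa^{d-9/2}\|f\|_2^2)$. Since $d\ge6$, this proves \eqref{mid} and the theorem. \qed

\section{Trace and bilinear estimates}\label{sec:trace}

From now on, functions are piecewise continuous in time with values in $L^2$. For $f$ of frequency $N$ and $b\le N$, let
$$f^{N,b}(t,x):=(bN^n)^{-1/2}f\big(t/(Nb),x_1/b,x'/N\big).$$
This preserves the $L^2_x$ norm, turns the cells of $Y_{N,b}$ into unit cubes, and replaces $\omega$ by $\omega_\beta$ with $\beta=b/N$.

We fix a large constant $K$, determined by the proofs of Propositions~\ref{bil} and~\ref{tri}, and then a constant $\delta$ that is small in terms of $K$. Let $\varphi_\zeta$, $\zeta\in\delta\mathbb Z^d$, be a partition of unity adapted to cubes of side $\delta$ centred at $\zeta$. A \emph{piece of type $b$} of $f$ is a function $v=\varphi_\zeta(D)f^{N,b}$ with $|\zeta_1|\le9$. A function of level $\lesssim b$ is, after rescaling, a sum of $O(1)$ pieces of a type comparable to $b$. With $V:=\nabla\omega_\beta(\zeta)$ and $\tilde v(t,x):=v(t,x-tV)$, we set
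$$[v]:=\sup_\gamma\|\tilde v(\gamma(x),x)\|_{L^2_x},$$
where $\gamma:\R^d\to\R$ ranges over the $K$-Lipschitz functions. Let $\|f\|_E$ be the supremum of $[v]$ over all pieces of all types, so that $\sup_t\|f(t)\|_2\lesssim\|f\|_E$. Finally, define
$$\|f\|_S:=\sup_{b\le M\le N}(b/N)^{1/2}M\|Q_{\ge b}f\|_{Y_{M,b}}+\sup_{b,k}\,(bN)^{1/2}\|Q_bf\|_{Y^k_{N,b}}$$
and $\|f\|_X:=\|f\|_E+\|f\|_S$. These norms depend on $N$, which will be clear from the context. They scale like $L^\infty_tL^2_x$, and convolution with an integrable kernel is bounded in each of them.

\begin{lemma}\label{energy}
Let $v$ be a piece and $\psi:=1_{\{t<\gamma(x+tV)\}}-1_{\{t<t_0\}}$, with $\gamma$ a $K$-Lipschitz function. For spatial translations by $y\in\R^d$,
\begin{equation}\label{thin}
\int|\psi-\psi(\cdot-y)|\,|v|^2\,dxdt\le K|y|\,[v]^2.
\end{equation}
If $G:=\partial_tv-i\omega_\beta(D)v\in L^1_tL^2_x$, then
$$[v]^2\le2\|v(t_0)\|_2^2+4\sup_\gamma\Big|\re\int\psi\,G\,\bar v\Big|.$$
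\end{lemma}

\begin{proof}
We work in the moving frame. The region between the graphs of $\gamma$ and $\gamma(\cdot-y)$ has height at most $K|y|$. It is swept out by the graphs of their convex combinations, which are $K$-Lipschitz. This gives \eqref{thin}.

Next, $\partial_t\tilde v=ic\tilde v+ik*\tilde v+\tilde G$, where $c\in\R$ and $\widehat k$ is the real function $\omega_\beta(\xi)-\omega_\beta(\zeta)-V\cdot(\xi-\zeta)$, cut off smoothly at distance $O(\delta)$ from $\zeta$. Thus $\int|y||k(y)|\,dy\lesssim\delta$. Integrate $\partial_t|\tilde v|^2$ against $\psi$. As $k(-y)=\overline{k(y)}$, the term containing $k$ is bounded by
$$\int|k(y)|\int|\psi-\psi(\cdot-y)|\,|\tilde v|\,|\tilde v(\cdot-y)|\,dxdt\,dy\le CK\delta[v]^2.$$
We choose $\delta$ so that $CK\delta\le1/2$, and absorb this term. To justify the absorption, first restrict everywhere to $|\gamma|\le T$. The corresponding supremum is finite because $\partial_t\tilde v\in L^1_{\rm loc}L^2$. Then let $T\to\infty$.
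\end{proof}

\begin{lemma}\label{cells}
Let $v$ be a piece and let $\gamma$ be $K/2$-Lipschitz. Then $\sum_C\sup_C|v|^2\lesssim[v]^2$, where the sum is over the unit lattice cubes that meet the hypersurface $t=\gamma(x+tV)$.
\end{lemma}

\begin{proof}
Choose a point in each cube, with coordinates $(t_C,x_C)$ in the moving frame. Then $|t_C-\gamma(x_C)|\lesssim1$, so each unit ball contains $O(1)$ of the $x_C$. After splitting into $O(1)$ families, we may suppose that the $x_C$ are widely separated. The function equal to $t_C$ on the unit ball about $x_C$ then has a $K$-Lipschitz extension to $\R^d$. Translating it, we obtain, for every $y$,
$$\sum_C\int_{|x-x_C|\le1}|\tilde v(t_C,x+y)|^2dx\le[v]^2.$$
It remains to use $|\tilde v(t,x)|^2\lesssim\int|\tilde v(t,x+y)|^2\langle y\rangle^{-2d}dy$.
\end{proof}

The next lemma converts traces into bilinear estimates. Its proof is that of Mirsky's theorem on chains and antichains.

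\begin{lemma}\label{mirsky}
Let $m_1,m_2\ge0$ be Borel functions on $\R^2$ such that
$$\int m_1(p,h(p))\,dp\le a_1\quad\text{and}\quad\int m_2(h(q),q)\,dq\le a_2$$
for all $1$-Lipschitz $h$. Then $\int_{\R^2}m_1m_2\le a_1a_2$.
\end{lemma}

\begin{proof}
We may assume that $m_1$ is supported in $[-T,T]^2$. Let $\Phi(p,q)$ be the supremum of $\int_{-\infty}^pm_1(p',h(p'))\,dp'$ over the $1$-Lipschitz $h$ with $h(p)=q$. Then $0\le\Phi\le a_1$. Extending $h$ linearly shows that $\Phi(p',q')\ge\Phi(p,q)$ whenever $p'-p\ge|q'-q|$, and that $d_p\Phi\ge m_1\,dp$ for each $q$. By the first property,
$$h_\lambda(q):=\min\big(T,\inf\{p:\Phi(p,q)>\lambda\}\big)$$
is $1$-Lipschitz for each $\lambda\ge0$. By the second,
$$\int m_1m_2\,dp\le\int_{p<T}m_2\,d_p\Phi\le\int_0^{a_1}m_2(h_\lambda(q),q)\,d\lambda.$$
Now integrate in $q$.
\end{proof}

\begin{prop}\label{bil}
Let $b\le M\ll N$. If $f$ has frequency $M$ and level $\lesssim b$, and $g$ has frequency $N$, then
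\begin{equation}\label{B}
\|fg\|_{Z_{M,b}}\lesssim M^{n/2}N^{-1/2}\|f\|_E\|g\|_E.
\end{equation}
If in addition $h$ has frequency comparable to $N$, and at least $M$, and has level $\gtrsim b$, then
\begin{equation}\label{T1}
\|fgh\|_{L^1}\lesssim(bM)^{-1/2}M^{s_c}\|f\|_X\|g\|_X\|h\|_X.
\end{equation}
\end{prop}

\begin{proof}
Let $m_1(t,x_1):=\sum_C\sup_C|f|^2$, summed over the column above $(t,x_1)$, and let $m_2(t,x_1):=\int|g|^2dx'$. By the Cauchy--Schwarz inequality, $\|fg\|_Z^2\le\int m_1m_2$.

Recall that $|\xi|\le\partial_1\omega\le2|\xi|$. In the original variables, the pieces of $f$ move in $x_1$ with speed at most $17M$, and those of $g$ with speed at least $N/9$. Suppose that $|h_1'|\le(64M)^{-1}$ and $|h_2'|\le64M\le N/64$. After rescaling, $\{t=h_1(x_1)\}$ is then a hypersurface as in Lemma~\ref{cells} for each piece of $f$, provided $K$ is large. The same is true of $\{x_1=h_2(t)\}$ for each piece of $g$ of type $N$. Hence
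$$\int m_1(h_1(x_1),x_1)\,dx_1\lesssim M^n\|f\|_E^2,\qquad\int m_2(t,h_2(t))\,dt\lesssim N^{-1}\|g\|_E^2.$$
Lemma~\ref{mirsky} with $(p,q)=(x_1,64Mt)$ gives \eqref{B}. For \eqref{T1}, pair this with $\|h\|_{Y_{M,b}}\lesssim(N/b)^{1/2}M^{-1}\|h\|_S$ and note that $n/2=s_c+1/2$.
\end{proof}

\begin{prop}\label{tri}
Let $f_1,f_2,f_3$ have frequencies $\sim N$ and level $\lesssim b$, where $b\le N$, and let one of them have level $\sim b$. Suppose that $|\chi|\le1$, and that $\chi$ has spatial Fourier support in $\{|\xi_1|\lesssim\delta b,\ |\xi'|\lesssim\delta N\}$. Here the implicit constants are fixed before $K$ and $\delta$. Then
$$\Big|\int\chi f_1f_2f_3\Big|\lesssim(bN)^{-1/2}N^{s_c}\prod_j\|f_j\|_X.$$
\end{prop}

\begin{proof}
After rescaling we need the bound $O(\prod_j\|f_j\|_X)$ for three pieces $v_j$. Rescaling the factors with parameters that differ by bounded ratios does not affect the argument. We may assume that the centres satisfy $|\zeta^1+\zeta^2+\zeta^3|\lesssim\delta$, and so at least two of them have first coordinate of size $\sim1$.

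We claim that the three vectors $V^j=\nabla\omega_\beta(\zeta^j)$ form a set of diameter $\gtrsim1$, uniformly in $\beta$ and in small $\delta$. By compactness it is enough to show, for $0\le\beta\le1$, that they cannot all equal one vector $V$ when $\sum_j\zeta^j=0$ and some $\zeta_1^j\ne0$. If $\beta=0$, then $|V'|=|\zeta_1^j|$ for each $j$, and three nonzero numbers of equal modulus cannot sum to zero.

Let $\beta>0$. If $V'\neq0$, the $\zeta^j$ lie in the plane spanned by $e_1$ and $V'$, so two of them agree up to sign by \eqref{twotoone}. If $V'=0$, each $\zeta^j$ lies on the $\xi_1$ axis or in the hyperplane $\xi_1=0$. At least two lie on the axis, and again these agree up to sign. They cannot be opposite, since the third is nonzero. So they are equal, and the third has gradient $2V\ne V$. This proves the claim.

Label the pieces so that $|\zeta^1_1|$ is smallest. By the claim we can also arrange that $|V^1-V^2|\gtrsim1$, and then $v_3$ has level $\sim1$. The map in \eqref{gradA} is bi-Lipschitz as a function of $\nabla\omega_\beta$. Hence, for some $k\in\{0,2,\dots,d\}$, the projections of $(1,-V^1)$ and $(1,-V^2)$ onto the $(x_1,x_k)$ plane are uniformly transversal. Choose linear coordinates $(p,q)$ in which these projections are $(0,1)$ and $(1,0)$.

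For $K$ large, the cylinder over a $1$-Lipschitz graph $q=h(p)$ is a hypersurface as in Lemma~\ref{cells} for $v_1$. The cylinder over $p=h(q)$ is one for $v_2$. Applying Lemma~\ref{mirsky} to the column sums $m_j=\sum_C\sup_C|v_j|^2$, we find that $\|v_1v_2\|_{Z^k}\lesssim[v_1][v_2]$. Since $\|v_3\|_{Y^k}\lesssim\|f_3\|_S$, the proof is complete.
\end{proof}

\section{Proof of Theorems~\ref{global} and~\ref{local}}\label{sec:nonlin}

We first prove linear and nonlinear estimates in $X$, and then an energy estimate for the interaction of low and high frequencies. These give a priori bounds for smooth solutions, from which we deduce the theorems.

\subsection{Linear estimates}
For $F$ with spatial Fourier support in $N/2\le|\xi|\le2N$, define
$$\|F\|_\N:=\sum_b\Big((b/N)^{1/2}\|Q_bF\|_{L^2}+b\sup_{\chi,z}\Big|\int\chi\,Q_bF\,\bar z\Big|\Big).$$
Here $z$ has frequency $N$ and $\|z\|_X\le1$, while $|\chi|\le1$ and $\chi$ has spatial Fourier support in $\{|\xi_1|\le\delta b,\ |\xi'|\le\delta N\}$. Restricting $F$ to a time interval does not increase this norm.

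By scaling we can take $N=1$ in the proofs. In the original variables, a piece of type $a$ of $w$ is then $\Pi w$, where the symbol of $\Pi$ is adapted to a box of dimensions $a\times1\times\dots\times1$ on which $|\xi_1|\lesssim a$. Lemma~\ref{energy} becomes
\begin{gather}
\|w\|_E^2\lesssim\|w(t_0)\|_2^2+\sup_{\Pi,\psi}\Big|\re\int\psi\,\Pi\LL w\,\overline{\Pi w}\Big|,\label{E1}\\
\|(\psi-\psi(\cdot-y))\Pi w\|_{L^2}^2\lesssim(|y_1|+|y'|/a)\|w\|_E^2.\label{E2}
\end{gather}

\begin{lemma}\label{lin}
Let $w$ have frequency $N$, and let $F$ have compact support in time. Then
\begin{itemize}
\item[(i)] $\|w\|_X\lesssim\|w(0)\|_2+\|\LL w\|_{L^1_tL^2_x}$;
\item[(ii)] $\|\K^+\partial_1F\|_S\lesssim\|F\|_\N$;
\item[(iii)] $|\int\psi\,\Pi\partial_1F\,\overline{\Pi w}|\lesssim\|F\|_\N\|w\|_X$.
\end{itemize}
\end{lemma}

\begin{proof}
For $a\le M$ we have $\|Q_{\ge a}w\|_{Y_{M,a}}\le\sum_{b\ge a}\|Q_bw\|_{Y_{M,\min(b,M)}}$. Hence, in the notation of Theorem~\ref{linear},
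\begin{equation}\label{Sbound}
\|w\|_S\lesssim\sup_{b,M,k}b^{1/2}M\|Q_bw\|_{Y_M}.
\end{equation}
Part (i) follows from this, \eqref{hom}, Minkowski's inequality and \eqref{E1}.

For (ii), fix $b$ and $M$, and take $p=1$ on the Fourier support of $Q_bF$. Let $H\in Z_M$ have compact support in time, and put $z:=\K^-p(D)H$. By \eqref{inhom}, $\|z\|_{Y_{M'}}\lesssim(bMM')^{-1}\|H\|_{Z_M}$ for all $M'$. By \eqref{E1} with $t_0$ large, $\|z\|_E^2\lesssim\|z\|_{Y_M}\|H\|_{Z_M}$. Together with \eqref{Sbound}, these give $\|z\|_X\lesssim b^{-1/2}M^{-1}\|H\|_{Z_M}$. By duality, $\|Q_b\K^+\partial_1F\|_{Y_M}\lesssim b^{-1/2}M^{-1}\|F\|_\N$, and (ii) follows from \eqref{Sbound}.

For (iii), write $F=\sum_bQ_bF$, noting that only $b\lesssim a$ contribute. Let $\psi_b$ be a spatial mollification of $\psi$ with Fourier support in $\{|\xi_1|\le\delta b,\ |\xi'|\le\delta\}$. By \eqref{E2}, $\|(\psi-\psi_b)\Pi w\|_{L^2}\lesssim b^{-1/2}\|w\|_E$. Thus $\psi-\psi_b$ contributes $O(b^{1/2}\|Q_bF\|_{L^2}\|w\|_E)$. For the rest, $\Pi\partial_1Q_bF$ is $b$ times the convolution of $Q_bF$ with an integrable kernel. We can therefore use the second term of the $\N$ norm, with $\chi$ and $z$ multiples of translates of $\psi_b$ and $\Pi w$.
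\end{proof}

\subsection{Nonlinear estimates}

\begin{lemma}\label{prod}
{\rm(i)} Let $f$ have frequency $M\le2^{-14}N$, and let $g$ have frequency $N'\in[N/4,4N]$. Then
\begin{equation}\label{HL}
\|P_NQ_b(fg)\|_\N\lesssim\big((b/M)^{1/2}+b/M\big)M^{s_c}\|f\|_X\|g\|_X.
\end{equation}
{\rm(ii)} Let $f_1,f_2$ have frequencies $N_1,N_2>2^{-14}N$. Then $P_N(f_1f_2)=0$ unless $N_1\sim N_2$, and
$$\|P_N(f_1f_2)\|_\N\lesssim(N_1/N)^{3/2}N^{s_c}\|f_1\|_X\|f_2\|_X.$$
\end{lemma}

\begin{proof}
Normalize the $X$ norms to be $1$. In the terms of the $\N$ norm with index $b$, we can localize $z$ to level $\sim b$. After localizing the factors as described below, we write $P_NQ_b$ as an average of translations and discard it.

(i) The $L^2$ term is acceptable by \eqref{B} with level $M$. If $b\ge M$, the trilinear term is $O(bM^{s_c-1})$, by \eqref{T1} with level $M$ and $h=z$. If $b<M$, write $g=Q_{\le b}g+\sum_{a>b}Q_ag$, assigning the index $a=b$ to the first term. Only $a\lesssim M$ contribute, and in the term with index $a$ we can localize $f$ to level $\lesssim a$. One of the two high frequency factors has level $\gtrsim a$. So \eqref{T1} gives $\sum_{a\ge b}b(aM)^{-1/2}M^{s_c}\lesssim(b/M)^{1/2}M^{s_c}$.

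(ii) Let $M:=\min(N,N_1,N_2)\sim N$, and write
$$f_1f_2=\sum_{a<M}\big(Q_af_1\,Q_{\le a}f_2+Q_{<a}f_1\,Q_af_2\big)+Q_{\ge M}f_1\,f_2+Q_{<M}f_1\,Q_{\ge M}f_2.$$
We give the last two terms the index $a=M$. Each term has the form $hf$, where $h$ has level $\gtrsim a$, and $f$ has level $\lesssim a$ if $a<M$. Only $a\gtrsim b$ contribute. The trilinear term is $O(b(aN)^{-1/2}N^{s_c})$. This follows from \eqref{T1}, with $z$ as the low frequency factor, if $N\ll N_1,N_2$, and from Proposition~\ref{tri} otherwise. Summing over $a\gtrsim b$ and $b\lesssim N$ gives $O(N^{s_c})$.

For the $L^2$ term, write the cells of $Y_{M,a}$ as $C=I\times C'$, with $I$ a time interval. Bernstein's inequality in the spatial variables gives
\begin{align*}
\|P_NQ_b(hf)\|_{L^2}^2&\lesssim aM^n\sum_C\int_I\|h(t)f(t)\|^2_{L^1(C')}\,dt\\
&\le aM^n\|h\|^2_{Y_{M,a}}\sup_I\int\sup_{t\in I}|f(t,x)|^2\,dx.
\end{align*}
Decompose $f$ into pieces of type $\sim a$ if $a<M$, and of type $\sim N_1$ if $a=M$. After rescaling, $I$ has length $O((N_1/N)^2)$. So the last integral is $O((N_1/N)^2)$, by Lemma~\ref{cells} with constant $\gamma$. Since $\|h\|^2_{Y_{M,a}}\lesssim N_1a^{-1}M^{-2}$, we obtain $\|P_NQ_b(hf)\|_{L^2}\lesssim(N_1/N)^{3/2}N^{s_c}$. There are $O(\log(2+N/b))$ values of $a$, and the factor $(b/N)^{1/2}$ allows us to sum in $b$.
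\end{proof}

Summing \eqref{HL} over $b\lesssim M$ gives the constant $M^{s_c}$, while summing over all $b$ gives $(N/M)M^{s_c}$. The second bound is too large for the term in which the low frequency wave transports the high frequency wave. We now deal with that term.

\subsection{Energy estimates}
For a given $N$, write $g_l:=\sum_{M\le2^{-14}N}P_Mg$ and $g_h:=g-g_l$. For functions $g$ and $w$, set
$$\epsilon_M:=M^{s_c}\|P_Mg\|_X,\qquad c_N:=\|P_Nw\|_X,\qquad e_N:=\|P_Nw\|_E.$$
Let $\tilde c_N$ and $\tilde e_N$ be the sums of $c_{N'}$ and $e_{N'}$ over $N/4\le N'\le4N$. The parameter $M_0$ below is only needed for large data. For Theorem~\ref{global} we will take $M_0=0$.

\begin{prop}\label{para}
Let $g$ be real-valued, and suppose that
$$\LL P_Nw=1_{[0,T]}\,\partial_1\big(P_N(g_lw)+F\big).$$
For $M_0\ge0$, put $\alpha:=\sum_{M\le M_0}\epsilon_M$, and let $\mu\ge\sum_{M>M_0}\epsilon_M+\alpha(TM_0^2+M_0/N)$. Then
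\begin{align}
e_N^2&\lesssim\|P_Nw(0)\|_2^2+\mu\,\tilde c_N^{\,2}+\|F\|_\N\,c_N,\label{P1}\\
\|P_Nw\|_S&\lesssim\|P_Nw(0)\|_2+\alpha\tilde e_N+\mu\,\tilde c_N+\|F\|_\N.\label{P2}
\end{align}
\end{prop}

\begin{proof}
Take $N=1$ and write $\tilde c,\tilde e$ for $\tilde c_1,\tilde e_1$. The data and $F$ are covered by \eqref{E1} and Lemma~\ref{lin}. We estimate the contribution of each $g_M:=P_Mg$ with $M\le2^{-14}$. In the product we can replace $w$ by $\sum_{1/4\le N'\le4}P_{N'}w$. Note that $\|g_M\|_\infty\lesssim M\epsilon_M$ and $\|\nabla g_M\|_\infty\lesssim M^2\epsilon_M$.

{\bf Proof of \eqref{P1}.}
Absorb $P_1$ into $\Pi$ and $1_{[0,T]}$ into $\psi$, and put $v:=\Pi w$. It suffices to show that
\begin{equation}\label{goal}
\Big|\re\int\psi\,\partial_1\Pi(g_Mw)\,\bar v\Big|\lesssim\min(1,TM^2+M)\,\epsilon_M\tilde c^{\,2}.
\end{equation}
Split $w=w^0+w^1$, with $w^0=Q_{\le M}w$, and $v=v^0+v^1$ accordingly. As $g_Mw^0$ has level $\lesssim M$, it contributes $O(\epsilon_M\tilde c^{\,2})$ by \eqref{HL} and Lemma~\ref{lin}(iii). For the rest, write
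$$\partial_1\Pi(g_Mw^1)=g_M\partial_1v^1+[\partial_1\Pi,g_M]w^1.$$
The kernel $k$ of $\partial_1\Pi$ satisfies $\int|y||k(y)|\,dy\lesssim1$, whatever the type of the piece. Thus the commutator is an integrable superposition of products of translates of $\nabla g_M$ and $w^1$. By \eqref{T1} with $b=M$ and $h=w^1$, it contributes $O(\epsilon_M\tilde c^{\,2})$. Next,
$$\re(\bar v\,\partial_1v^1)=\partial_1H-\re(\partial_1\overline{v^0}\,v^1),\qquad H:=\re(\overline{v^0}v^1)+\tfrac12|v^1|^2.$$
Since $g_M$ is real, an integration by parts leaves
$$-\int\psi\,g_M\re(\partial_1\overline{v^0}\,v^1)-\int\psi\,\partial_1g_M\,H-\int\partial_1\psi\,g_M\,H.$$
In the first two integrals the derivative costs $M$, and each term has a factor $v^1$ of level $\gtrsim M$. They are therefore $O(\epsilon_M\tilde c^{\,2})$ by \eqref{T1}. In the moving frame, $\partial_1\psi$ is the measure $\partial_1\gamma\,dx$ on the part of the graph of $\gamma$ with $0\le t\le T$, and $|\partial_1\gamma|\le K$. So the third integral is $O(\|g_M\|_\infty\tilde c^{\,2})$, by the definition of the $E$ norm. This gives the first bound in \eqref{goal}.

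For the second bound, repeat the computation with $w^0=0$ and $w^1=w$. Now estimate the commutator term and the term with $\partial_1g_M$ by $T\|\nabla g_M\|_\infty\tilde c^{\,2}$.

{\bf Proof of \eqref{P2}.}
Let $F_M:=1_{[0,T]}P_1(g_Mw)$. By \eqref{HL} and parts (i) and (ii) of Lemma~\ref{lin},
$$\|\K^+\partial_1Q_{\le M}F_M\|_S\lesssim\min(1,TM^2)\,\epsilon_M\tilde c.$$
For $b>M$, put $z_b:=\K^+\partial_1Q_bF_M$. It remains to show that $\|\sum_{b>M}z_b\|_S\lesssim\epsilon_M\tilde e$. By \eqref{orth} and \eqref{B},
$$\sum_{b>M}\|Q_bF_M\|^2_{Z_{M,M}}\lesssim\|F_M\|^2_{Z_{M,M}}\lesssim M\epsilon_M^2\tilde e^{\,2}.$$
For every $J\le1$, the constant in \eqref{inhom} for $Z_M\to Y_J$ is at most $b^{-1}J^{-3/2}M^{-1/2}$. The derivative cancels $b^{-1}$, and the factor $M^{-1/2}$ is exactly compensated by the previous bound:
\begin{equation}\label{key}
\sum_{b>M}\|z_b\|^2_{Y^k_{J,\min(b,J)}}\lesssim J^{-3}\epsilon_M^2\tilde e^{\,2},
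\end{equation}
where $k=0$ unless $J=1$. The case $J=1$ controls the second part of the $S$ norm. For the first part, let $a\le J$. We sum the terms with $b\ge J$ by \eqref{orth} in $Y_{J,J}$, and the $O(\log(2J/a))$ terms with $a\lesssim b<J$ by the triangle inequality. This gives
$$a^{1/2}J\Big\|Q_{\ge a}\sum_{b>M}z_b\Big\|_{Y_{J,a}}\lesssim(a/J)^{1/2}\log(2J/a)\,\epsilon_M\tilde e\lesssim\epsilon_M\tilde e,$$
which completes the proof.
\end{proof}

\subsection{A priori bounds}
We use the classical theory in the following form; see \cite[(1.1) and Section 5.3]{HLRRW}. Each $u_0\in H^\infty$ gives rise to a unique maximal solution in $C([0,T^*);H^\infty)$, which conserves the $L^2$ norm. If $T^*<\infty$, then its $H^{d+1}$ norm is unbounded. By the symmetry $u(t,x)\mapsto u(-t,-x)$, we need only consider positive times.

Fix $T<T^*$, and continue $u$ as a free solution outside $[0,T]$. Then $\LL u=-\frac121_{[0,T]}\partial_1(u^2)$ on $\R$. By Lemma~\ref{lin}(i), all the weighted sums of the norms $\|P_Nu\|_X$ that appear below are finite and continuous in $T$. At $T=0$ they are controlled by the data.

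Proposition~\ref{para} applies to $w=u$, with
$$g=-u,\qquad F=-\tfrac12P_N(u_h^2).$$
It also applies to the difference $w=u-u'$ of two solutions, with
$$g=-\tfrac12(u+u'),\qquad F=P_N(g_hw_h+g_hw_l).$$
Let $N_0\ge2^{16}M_0$, and set
$$\mu:=\sum_{M>M_0}\epsilon_M+\alpha(TM_0^2+16M_0/N_0).$$
If $M_0=0$, we take $N_0=0$, so that $\alpha=0$ and $\mu=\sum_M\epsilon_M$. Since $s_c\ge2$, Lemma~\ref{prod} shows that for $N>N_0/4$,
$$\|F\|_\N\lesssim\mu\Sigma_N,\qquad\Sigma_N:=\sum_{N'\gtrsim N}(N/N')^{1/2}c_{N'}+\sum_{M\le N}(M/N)c_M.$$
The second sum comes from $g_hw_l$, and is \emph{absent} when $w=u$. Suppose that $\mu\le1$. Substituting \eqref{P1} into \eqref{P2}, we find that
\begin{equation}\label{high}
c_N\lesssim(1+\alpha)\Big(\sum_{N'\sim N}\|P_{N'}w(0)\|_2+\mu^{1/2}\Sigma_N\Big),\qquad N>N_0.
\end{equation}
For the remaining frequencies, Lemma~\ref{lin}(i) and Bernstein's inequality give
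\begin{equation}\label{low}
c_N\lesssim\|P_Nw(0)\|_2+TN^{1+d/2}\|g\|_{L^\infty_tL^2_x}\|w\|_{L^\infty_tL^2_x}.
\end{equation}

Let $q\in\{1,2\}$, and let $\phi$ be a weight with $\phi(N)\le\phi(2N)\le2^{d+2}\phi(N)$. There is a $\mu_0=\mu_0(d,\alpha_0)>0$ such that, if $\alpha\le\alpha_0$ and $\mu\le2\mu_0$, then Young's inequality allows us to absorb $\Sigma_N$. For $w=u$ this yields
\begin{equation}\label{apriori}
\big\|\phi(N)\|P_Nu\|_X\big\|_{\ell^q}\lesssim(1+\alpha_0)\big\|\phi(N)\|P_Nu_0\|_2\big\|_{\ell^q}+T\phi(N_0)N_0^{1+d/2}\|u_0\|_2^2,
\end{equation}
where the last term is absent if $N_0=0$. For differences we take $\phi=1$ and $q=2$. If $TN_0^{1+d/2}(\|u_0\|_2+\|u_0'\|_2)$ is small, we obtain
\begin{equation}\label{diff}
\|u-u'\|_{L^\infty_tL^2_x}\lesssim(1+\alpha_0)\|u_0-u_0'\|_2.
\end{equation}
It remains to verify the conditions on $\alpha$ and $\mu$. It is enough to do this for each solution, since they then follow for $g=-\frac12(u+u')$.

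{\bf Small data.}
Take $M_0=N_0=\alpha_0=0$. By \eqref{apriori} with $\phi=N^{s_c}$ and $q=1$, the inequality $\mu\le2\mu_0$ implies that $\mu\lesssim\|u_0\|_{\dot\B}$. If $\varepsilon$ is small, then by continuity $\mu\lesssim\|u_0\|_{\dot\B}$ for all $T<T^*$. Taking $\phi=\langle N\rangle^s$ and $q=2$ now gives $\|u(t)\|_{H^s}\lesssim\|u_0\|_{H^s}$ for $0\le s\le d+1$. Thus $T^*=\infty$, and \eqref{apriori} and \eqref{diff} hold uniformly in $T$.

{\bf Large data.}
Consider smooth data near a given element of $\B$, all with norm at most $\Lambda$. Let $\alpha_0$ be a large multiple of $1+\Lambda$; this fixes $\mu_0$. Put
$$\phi_J(N):=N^{s_c}\min(1,N/J).$$
Choose $M_0$ and the neighbourhood so that $\sum_N\phi_{M_0}(N)\|P_Nu_0\|_2$ is much smaller than $\mu_0/(1+\alpha_0)$ for all these data. Then choose $N_0$ so that $16\alpha_0M_0/N_0\le\mu_0/2$. Finally, restrict to $T\le T_0$, with $T_0$ small in terms of all these quantities.

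By \eqref{low}, we have $\alpha\le\alpha_0$. If $\sum_{M>M_0}\epsilon_M\le\mu_0$, then $\mu\le2\mu_0$, and \eqref{apriori} with $\phi_{M_0}$ improves the assumption to $\sum_{M>M_0}\epsilon_M\le\mu_0/2$. By continuity this bound persists. As before, \eqref{apriori} then controls the $H^{d+1}$ norm. Hence $T^*>T_0$, and \eqref{apriori} and \eqref{diff} hold with $T=T_0$.

\subsection{Existence, uniqueness and continuity of the flow map}
Let $I=[0,\infty)$ in the first case and $I=[0,T_0]$ in the second. Let $u_0^j$ be smooth data that converge in $\B$ to a point $u_0$ of the open set under consideration. By \eqref{diff}, the solutions $u^j$ form a Cauchy sequence in $C_b(I;L^2)$. By \eqref{apriori} with the weight $\phi_J$,
$$\sup_j\sum_{N>J}N^{s_c}\sup_{t\in I}\|P_Nu^j(t)\|_2\to0\qquad\text{as }J\to\infty.$$
Therefore $u^j$ converges in $C_b(I;\B)$. The limit solves \eqref{HBO} in the sense of distributions, and by \eqref{diff} it does not depend on the sequence.

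Since this holds for every convergent sequence of smooth data, a diagonal argument shows that the extended map is continuous. It is unique by density, and the a priori bounds pass to the limit. This proves Theorem~\ref{local}, and all of Theorem~\ref{global} apart from scattering.

\subsection{Scattering}
First let $u_0$ be smooth with $\|u_0\|_{\dot\B}<\varepsilon$. Fix $N$, and put $F:=-\frac121_{[0,T]}P_N(u^2)$. By Lemma~\ref{prod} and \eqref{apriori}, $\|F\|_\N$ is bounded uniformly in $T$. Indeed, the low frequencies contribute $O(N\sum_{M\ll N}M^{s_c-1}\|P_Mu\|_X)$ times a bounded factor, and this sum is bounded because $s_c>1$ and $u_0\in L^2$.

Given $0\le t_0<\dots<t_m\le T$, let
$$f_j:=e^{-t_j\RD}P_Nu(t_j)-e^{-t_{j-1}\RD}P_Nu(t_{j-1}),\qquad z:=\sum_j1_{[t_{j-1},t_j)}e^{t\RD}f_j.$$
The square of each norm that makes up $X$ is subadditive on functions with disjoint supports in time. So $\|z\|_X^2\lesssim\sum_j\|f_j\|_2^2$ by Lemma~\ref{lin}(i). On the other hand,
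$$\sum_j\|f_j\|_2^2=\int\partial_1F\,\bar z\lesssim\|F\|_\N\|z\|_X.$$
Thus $\sum_j\|f_j\|_2^2$ is bounded independently of $T$ and of the partition, which forces $e^{-t\RD}P_Nu(t)$ to converge in $L^2$ as $t\to\infty$. By \eqref{apriori}, the sequence $\sup_t\|P_Nu(t)\|_2$ is square summable, and it is summable against $N^{s_c}$. Hence $e^{-t\RD}u(t)$ converges in $\B$.

A general solution is a limit of smooth solutions in $C_b([0,\infty);\B)$, and $e^{-t\RD}$ is an isometry of $\B$, so it also scatters. Finally, if $u_0\in H^s$, then \eqref{apriori} with $\phi=\langle N\rangle^s\min(1,N/J)$ shows that $\sup_t\|P_{>J}u(t)\|_{H^s}\to0$ as $J\to\infty$. The convergence therefore holds in $H^s$, and the proof of Theorem~\ref{global} is complete. \qed

\end{document}
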